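\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\hR}{\widehat{\mathbb{R}}}

\begin{document}

\title[Non-convex wedges and extremal quasiconformal mappings]{Non-convex wedges, quasicircles and extremal quasiconformal mappings in space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the problem, going back to Gehring and V\"ais\"al\"a, of finding the least dilatation of a quasiconformal mapping between dihedral wedges of angles $\alpha<\beta$ in $\mR^3$, when the wedges are not both convex. We prove that the least inner dilatation is $\beta/\alpha$ if $\alpha\ge 7\pi/6$, and that the least outer and maximal dilatations are $\beta/\alpha$ and $(\beta/\alpha)^{3/2}$ if $\alpha \ge 3\pi/2$. For $\alpha<\pi<\beta$ all three formulas fail, and the least inner dilatation is $\pi/\alpha$ as long as $\alpha\beta\le\pi^2$. The proofs combine a sharp inequality for edge-preserving mappings with Smirnov's bound for the dimension of quasicircles.
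\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(r,\varphi,z)$ are cylindrical coordinates in $\mR^3$, and $\hR^3:=\mR^3\cup\{\infty\}$. The inner, outer and maximal dilatations of a quasiconformal mapping $f$ are written $K_I(f)$, $K_O(f)$ and $K(f)$.

\begin{definition}
\label{def:wedge}
For $0<\alpha<2\pi$, the \textit{dihedral wedge} of angle $\alpha$ is the domain
$$D_\alpha:=\{(r,\varphi,z): r>0,\ 0<\varphi<\alpha\}.$$
Its \textit{edge} is the circle $E:=\{r=0\}\cup\{\infty\}$, and its \textit{faces} are the two components of $\partial D_\alpha\setminus E$. The \textit{inner coefficient} of a pair of wedges is
$$K_I(D_\alpha,D_\beta):=\inf\{K_I(f): f \text{ maps } D_\alpha \text{ quasiconformally onto } D_\beta\}.$$
The \textit{outer} and \textit{maximal coefficients} $K_O(D_\alpha,D_\beta)$ and $K(D_\alpha,D_\beta)$ are defined in the same way.
\end{definition}

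Up to a M\"obius transformation, $D_\alpha$ is the intersection of two balls if $\alpha<\pi$, a ball if $\alpha=\pi$, and the union of two balls if $\alpha>\pi$. Passing to the inverse mapping interchanges $K_I$ and $K_O$, so it is enough to consider $\alpha\le\beta$.

Coefficients of quasiconformality were introduced in 1965 by Gehring and V\"ais\"al\"a \cite{GV65} to measure the failure of the Riemann mapping theorem in space. (The dilatations in \cite{GV65} are the square roots of the ones used here.) Very few coefficients are known exactly. The classical examples are the inner coefficient of a convex wedge and the outer coefficients of a circular cylinder and of a convex circular cone, all three with respect to a ball; see \cite{GV65} and \cite[\S40]{Va71}.

For wedges there are natural candidates for the extremal mappings. Put $\kappa:=\beta/\alpha$. For $1\le s\le\kappa$, the \textit{folding}
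$$F_s(r,\varphi,z):=(r,\kappa\varphi,sz)$$
maps $D_\alpha$ onto $D_\beta$. Its derivative has singular values $\kappa,s,1$, and therefore
\begin{equation}
\label{eq:folding}
K_I(F_s)=\kappa s, \qquad K_O(F_s)=\kappa^2/s.
\end{equation}
The choices $s=1$, $s=\kappa$ and $s=\sqrt\kappa$ give upper bounds for the three coefficients, and one is led to the following problem.

\begin{question}
\label{question:folding}
Let $0<\alpha<\beta<2\pi$ and $\kappa=\beta/\alpha$. Are the foldings extremal, that is, do we have
$$K_I(D_\alpha,D_\beta)=\kappa,\qquad K_O(D_\alpha,D_\beta)=\kappa,\qquad K(D_\alpha,D_\beta)=\kappa^{3/2}\,?$$
If not, what are the coefficients?
\end{question}

The basic result concerns the inner coefficient of convex wedges.

\begin{theorem}[Gehring--V\"ais\"al\"a]
\label{theorem:GV}
If $0<\alpha<\beta\le\pi$, then $K_I(D_\alpha,D_\beta)=\beta/\alpha$.
\end{theorem}

This is proved in \cite{GV65} for $\beta=\pi$, and the general case follows on composing with a folding. Convexity matters because a quasiconformal mapping need not take edge to edge. When $\beta>\pi$, the preimage of the edge of $D_\beta$ may be a fractal curve lying in a face of $D_\alpha$, and the classical argument then no longer yields $\beta/\alpha$. We know of no exact value in the literature for a pair of distinct wedges with $\beta>\pi$.

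Our first theorem gives such values when both wedges are non-convex. For $t\ge1$, set
$$\Psi(t):=\left(1+\Bigl(\frac{t-1}{t+1}\Bigr)^2\right)^2 \qquad\text{and}\qquad \Phi(t):=t\,\Psi(t).$$
Both functions are continuous and strictly increasing, and $\Psi(1)=\Phi(1)=1$.

\begin{theorem}
\label{theorem:main1}
Let $\pi<\alpha<\beta<2\pi$ and $\kappa=\beta/\alpha$.
\begin{enumerate}[\normalfont(i)]
\item If $\Psi(\kappa)\le\alpha/\pi$, then $K_I(D_\alpha,D_\beta)=\kappa$.
\item If $\Phi(\kappa)\le\alpha/\pi$, then $K_O(D_\alpha,D_\beta)=\kappa$.
\item If $\Phi(\kappa^{3/2})\le\beta/\pi$, then $K(D_\alpha,D_\beta)=\kappa^{3/2}$.
\end{enumerate}
\end{theorem}

The hypothesis in (i) is mild, since $\Psi(\kappa)-1$ is quadratic in $\kappa-1$. Each of the three hypotheses holds for every $\beta$ once $\alpha$ is large enough.

\begin{corollary}
\label{corollary:angles}
If $7\pi/6\le\alpha<\beta<2\pi$, then $K_I(D_\alpha,D_\beta)=\beta/\alpha$. If $3\pi/2\le\alpha<\beta<2\pi$, then all three equalities in Question \ref{question:folding} hold.
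\end{corollary}

Our second theorem shows that the answer to Question \ref{question:folding} is nevertheless negative in general. Between a convex and a non-convex wedge, the foldings are not extremal for any of the three dilatations.

\begin{theorem}
\label{theorem:main2}
Let $0<\alpha<\pi<\beta<2\pi$ and put $m:=\max\{\pi/\alpha,\beta/\pi\}$, so that $m<\beta/\alpha$. Then
$$K_I(D_\alpha,D_\beta)\le m,\qquad K_O(D_\alpha,D_\beta)\le m,\qquad K(D_\alpha,D_\beta)\le m^{3/2}.$$
If moreover $\alpha\beta\le\pi^2$, then
$$K_I(D_\alpha,D_\beta)=\pi/\alpha.$$
\end{theorem}

Thus, for $\alpha\le\pi/2$, the inner coefficient grows linearly in $\beta$ up to $\beta=\pi$ and is constant from there on. For instance, the folding $F_1$ of a right-angled wedge onto $D_{3\pi/2}$ has inner dilatation $3$, whereas the inner coefficient of this pair is $2$.

For the pairs not covered by these theorems, we determine the inner coefficient up to a factor $6/7$.

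\begin{corollary}
\label{corollary:all}
Let $0<\alpha<\beta<2\pi$ with $\beta>\pi$, and set
$$m(\alpha,\beta):=\begin{cases}\max\{\pi/\alpha,\beta/\pi\}, & \alpha\le\pi,\\ \beta/\alpha, & \alpha\ge\pi.\end{cases}$$
Then
$$\tfrac67\, m(\alpha,\beta)<K_I(D_\alpha,D_\beta)\le m(\alpha,\beta).$$
The second inequality is an equality, except possibly when $\pi^2/\beta<\alpha<\pi\Psi(\beta/\alpha)$.
\end{corollary}

Our method does not give the exact value in the exceptional range, which includes the half-space $\alpha=\pi$. Nor does it give the outer and maximal coefficients of the non-convex and mixed pairs that lie outside Theorem \ref{theorem:main1}.

\begin{question}
\label{question:remaining}
Is $K_I(D_\alpha,D_\beta)=m(\alpha,\beta)$ for all the pairs in Corollary \ref{corollary:all}?
\end{question}

There are two ingredients in the proof of Theorem \ref{theorem:main1}. The first is the sharp inequality $K_I(f)K_O(f)\ge\kappa^3$, valid for all angles, for mappings that take edge to edge. The second is a rigidity statement. If a mapping of small dilatation did not take edge to edge, then the preimage of the edge would have to be a curve of rather large dimension. This is ruled out by Smirnov's theorem \cite{Sm10}, a planar result obtained from symmetric holomorphic motions and Harnack's inequality.

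Section \ref{sec:prelim} collects the known results that we use. The inequality for edge-preserving mappings is established in Section \ref{sec:edge}. Theorems \ref{theorem:main1} and \ref{theorem:main2} are proved in Sections \ref{sec:main1} and \ref{sec:main2}, and the two corollaries in Section \ref{sec:appl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quasiconformal mappings in space}

For an invertible $3\times3$ matrix $A$ with singular values $\lambda_1\ge\lambda_2\ge\lambda_3$, set
$$K_I(A):=\frac{\lambda_1\lambda_2}{\lambda_3^2},\qquad K_O(A):=\frac{\lambda_1^2}{\lambda_2\lambda_3}.$$

\begin{definition}
An orientation-preserving homeomorphism $f$ between domains in $\mR^3$ is \textit{quasiconformal} if $f\in W^{1,3}_{\mathrm{loc}}$, if $Df$ is invertible almost everywhere, and if
$$K_I(f):=\operatorname*{ess\,sup}_x K_I(Df(x))\qquad\text{and}\qquad K_O(f):=\operatorname*{ess\,sup}_x K_O(Df(x))$$
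are finite. We put $K(f):=\max\{K_I(f),K_O(f)\}$.
\end{definition}

Such mappings are differentiable almost everywhere, preserve null sets and satisfy the change of variables formula. The inverse of $f$ is quasiconformal, and
\begin{equation}
\label{eq:dilatations}
K_I(f^{-1})=K_O(f),\qquad K_I(f)\le K_O(f)^2,\qquad K_O(f)\le K_I(f)^2.
\end{equation}
We write $M(\Gamma)$ for the conformal modulus of a curve family $\Gamma$, and $B(x,t)$ for the open Euclidean ball. The next facts are standard; see \cite[\S\S21, 34, 37]{Va71} and \cite[Chapters 10 and 11]{He01}.

\begin{proposition}
\label{P:standard}
\begin{enumerate}[\normalfont(i)]
\item If $f$ is quasiconformal, then $M(f\Gamma)\le K_I(f)M(\Gamma)$ for every curve family $\Gamma$ in its domain.
\item Near each point of its domain, a quasiconformal mapping $f$ is quasisymmetric:
$$\frac{|f(x)-f(y)|}{|f(x)-f(w)|}\le\eta\Bigl(\frac{|x-y|}{|x-w|}\Bigr)$$
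for some increasing homeomorphism $\eta$ of $[0,\infty)$. If the domain is $\mR^3$, then this holds for all distinct $x,y,w\in\mR^3$.
\item Let $f_j$ be quasiconformal mappings with $K_I(f_j)\le K_1$ and $K_O(f_j)\le K_2$ that converge locally uniformly to a non-constant map $f$. Then $f$ is quasiconformal, with $K_I(f)\le K_1$ and $K_O(f)\le K_2$.
\end{enumerate}
\end{proposition}

\subsection{Boundary values and quasicircles}

In the following theorem, the extension is obtained by reflection \cite[\S35]{Va71}. The bound for the boundary dilatation is due to Gehring and V\"ais\"al\"a \cite[\S4]{GV65}; see also \cite{Ge72}.

\begin{theorem}
\label{T:boundary}
A quasiconformal mapping $h$ of a half-space onto a half-space extends to a quasiconformal homeomorphism of $\hR^3$. The induced mapping between the extended boundary planes is a planar quasiconformal mapping of dilatation at most $\min\{K_I(h),K_O(h)\}$.
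\end{theorem}

Here the dilatation of a planar mapping is the essential supremum of the ratio of the singular values of its derivative.

\begin{theorem}[Smirnov \cite{Sm10}]
\label{T:smirnov}
The image of a line under a quasiconformal homeomorphism of the extended plane of dilatation at most $K$ has Hausdorff dimension at most $1+k^2$, where $k=(K-1)/(K+1)$.
\end{theorem}

We shall use these two theorems through the following consequence.

\begin{corollary}
\label{C:dimension}
Every quasiconformal mapping $f$ of $D_\alpha$ onto $D_\beta$ extends to a quasiconformal homeomorphism of $\hR^3$, and
$$\dim_H f^{-1}(E)\le\Psi(K_I(f))^{1/2}.$$
\end{corollary}

We keep the letter $f$ for the extension, but $K_I(f)$ and $K_O(f)$ always refer to the dilatations in $D_\alpha$.

\begin{proof}
Let $\psi$ map $[0,\alpha]$ and $[\alpha,2\pi]$ affinely and increasingly onto $[0,\pi]$ and $[\pi,2\pi]$, and put $W_\alpha(r,\varphi,z):=(r,\psi(\varphi),z)$. Then $W_\alpha$ is a bi-Lipschitz homeomorphism of $\mR^3$ that maps $D_\alpha$ onto the half-space $D_\pi$, fixes $E$, and is an isometry on each face. Theorem \ref{T:boundary}, applied to $W_\beta\circ f\circ W_\alpha^{-1}$, gives the extension of $f$. It also shows that the boundary mapping $g$ of $W_\beta\circ f\circ W_\alpha^{-1}$ is quasiconformal.

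We claim that $g$ has dilatation at most $K_I(f)$. At almost every point $w\in\partial D_\pi$, neither $w$ nor $g(w)$ lies on $E$, and $g$ has an invertible derivative. Fix such a point and put $x:=W_\alpha^{-1}(w)$. Both $x$ and $f(x)$ lie in faces. Consider the mappings
$$f_t(y):=\frac{f(x+ty)-f(x)}{t}\qquad(t>0).$$
As $t\to0$, they are uniformly quasisymmetric on balls exhausting $\mR^3$. On the plane through $0$ parallel to the face containing $x$, they converge to a linear map with the same singular values as $Dg(w)$. Hence some sequence $f_{t_j}$ converges locally uniformly to a quasiconformal homeomorphism of $\mR^3$. The limit maps the half-space tangent to $D_\alpha$ at $x$ onto the half-space tangent to $D_\beta$ at $f(x)$. By Proposition \ref{P:standard}(iii), its inner dilatation in that half-space is at most $K_I(f)$. Theorem \ref{T:boundary} now shows that $Dg(w)$ has dilatation at most $K_I(f)$, which proves the claim.

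Since $W_\alpha(f^{-1}(E))=g^{-1}(E)$ and $W_\alpha$ is bi-Lipschitz, the dimension bound follows from Theorem \ref{T:smirnov}.
\end{proof}

\section{A sharp inequality for edge-preserving mappings}
\label{sec:edge}

For mappings that take edge to edge, Question \ref{question:folding} has a positive answer with no restriction on the angles.

\begin{theorem}
\label{theorem:edge}
Let $0<\alpha\le\beta<2\pi$ and $\kappa=\beta/\alpha$. If $f$ is a quasiconformal mapping of $D_\alpha$ onto $D_\beta$ with $f(E)=E$, then
\begin{equation}
\label{eq:product}
K_I(f)K_O(f)\ge\kappa^3.
\end{equation}
Consequently $K_I(f)\ge\kappa$, $K_O(f)\ge\kappa$ and $K(f)\ge\kappa^{3/2}$.
\end{theorem}

\begin{remark}
By \eqref{eq:folding}, every folding $F_s$ with $1\le s\le\kappa$ gives equality in \eqref{eq:product}. The bound $K_I(f)\ge\kappa$ alone can also be obtained by the method of \cite{GV65}.
\end{remark}

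We equip both wedges with the conformal metric
$$\frac{|dx|^2}{r^2}=\frac{dr^2+dz^2}{r^2}+d\varphi^2,$$
whose volume element is $dv=r^{-3}\,dx=r^{-2}\,dr\,dz\,d\varphi$. This identifies $D_\alpha$ with the product $\mH^2\times(0,\alpha)$, where $\mH^2=\{(r,z):r>0\}$ is the hyperbolic plane. Let $\rho(x)$ be the hyperbolic distance from the point $(1,0)$ to the projection of $x$ on $\mH^2$, and put
$$B_R:=\{x\in D_\alpha:\rho(x)<R\},\qquad V(R):=v(f(B_R))\qquad(R>0).$$
We shall compare an upper and a lower bound for the growth of $V$. The lower bound comes from an isoperimetric inequality, in the tradition of Ahlfors' length--area method; compare \cite[Chapter 6]{Gr99}. The result is sharp because the isoperimetric constant of $\mH^2$ equals its rate of volume growth.

\begin{lemma}
\label{lemma:growth}
Let $f$ be as in Theorem \ref{theorem:edge}, with $f(\infty)=\infty$. Then $r$ is bounded above and away from zero on each set $f(B_R)$, and there is a constant $C$ such that $V(R)\le Ce^R$ for all $R>0$.
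\end{lemma}

\begin{proof}
The extension of $f$ is $\eta$-quasisymmetric on $\mR^3$ for some $\eta$. Let $Q$ be the product with $(0,\alpha)$ of the hyperbolic disk with center $(r_0,z_0)$ and radius $1$. Let $p,p'\in E$ be the points with $z$-coordinates $z_0$ and $z_0+r_0$, and set $d:=|f(p')-f(p)|$. For $x\in Q$ and every finite $w\in E$, we have
$$|x-p|\le3r_0,\qquad|x-p'|\le4r_0,\qquad|x-w|\ge r_0/3.$$
Hence $|f(x)-f(p)|\le\eta(3)d$, and
$$d\le|f(x)-f(p)|+|f(x)-f(p')|\le2\eta(12)\,|f(x)-f(w)|.$$
As $f(E)=E$, the set $f(Q)$ lies in a closed ball of radius $\eta(3)d$ centered on the edge, and $r\ge d/(2\eta(12))$ on $f(Q)$. So $v(f(Q))$ is bounded by a constant depending only on $\eta$. Finally, a hyperbolic disk of radius $R$ can be covered by at most a constant times $e^R$ disks of radius $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:edge}]
The orientation-preserving isometries of $\mH^2$ act on $D_\beta$ as M\"obius transformations, and they are transitive on $E$. We may thus assume that $f(\infty)=\infty$.

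Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the singular values of $Df$ with respect to the metrics above, and let $J:=\lambda_1\lambda_2\lambda_3$. The metrics being conformal, we have
\begin{equation}
\label{eq:pointwise}
\lambda_1^3\le K_O(f)\,J\qquad\text{and}\qquad(\lambda_1\lambda_2)^3\le K_I(f)\,J^2
\end{equation}
almost everywhere. Fix $R,h>0$ and write
$$A:=B_{R+h}\setminus B_R,\qquad\Delta:=V(R+h)-V(R)=\int_AJ\,dv.$$

We first use the outer dilatation. Since $f$ is a homeomorphism between the boundaries and $f(E)=E$, it maps the two faces of $D_\alpha$ onto the two faces of $D_\beta$. For fixed $(r,z)$, the image of the arc $\{(r,\varphi,z):0<\varphi<\alpha\}$ therefore joins the two faces of $D_\beta$, and so has length at least $\beta$. On almost every such arc $f$ is locally absolutely continuous, and H\"older's inequality gives
$$\beta\le\int_0^\alpha\lambda_1\,d\varphi\le\alpha^{2/3}\Bigl(\int_0^\alpha\lambda_1^3\,d\varphi\Bigr)^{1/3}.$$
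Thus the mean of $\lambda_1^3$ over almost every arc is at least $\kappa^3$. As $A$ is a union of such arcs, \eqref{eq:pointwise} yields
\begin{equation}
\label{eq:outer}
\kappa^3\,v(A)\le\int_A\lambda_1^3\,dv\le K_O(f)\,\Delta.
\end{equation}

Next we use the inner dilatation. Let $\chi$ be the continuous function equal to $1$ on $[0,R]$, equal to $0$ on $[R+h,\infty)$, and affine in between. The function $u:=\chi\circ\rho\circ f^{-1}$ is continuous and belongs to $W^{1,3}_{\mathrm{loc}}(D_\beta)$. For almost every $(\varphi,z)$ it is locally absolutely continuous in $r$, and by Lemma \ref{lemma:growth} it vanishes for $r$ outside a compact subset of $(0,\infty)$. Integration by parts gives
$$\int_0^\infty u\,\frac{dr}{r^2}=\int_0^\infty r\frac{\partial u}{\partial r}\,\frac{dr}{r^2}\le\int_0^\infty|\nabla u|\,\frac{dr}{r^2},$$
where the gradient and its norm are taken in the conformal metric. Since $\rho$ is $1$-Lipschitz in this metric, $|\nabla u|\circ f\le1/(h\lambda_3)$ almost everywhere on $A$, and $|\nabla u|\circ f=0$ almost everywhere outside $A$. We integrate in $\varphi$ and $z$ and change variables to get
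$$V(R)\le\int_{D_\beta}u\,dv\le\int_{D_\beta}|\nabla u|\,dv\le\frac1h\int_A\lambda_1\lambda_2\,dv.$$
By \eqref{eq:pointwise} and H\"older's inequality, it follows that
\begin{equation}
\label{eq:inner}
hV(R)\le K_I(f)^{1/3}\int_AJ^{2/3}\,dv\le K_I(f)^{1/3}\,\Delta^{2/3}\,v(A)^{1/3}.
\end{equation}

Put $q:=\kappa\,(K_I(f)K_O(f))^{-1/3}$. Inserting \eqref{eq:outer} into \eqref{eq:inner}, we obtain $qhV(R)\le\Delta$, that is,
$$V(R+h)\ge(1+qh)V(R)\qquad(R,h>0).$$
Iterating and applying Lemma \ref{lemma:growth}, we find that
$$(1+qh)^jV(1)\le V(1+jh)\le Ce^{1+jh}\qquad(j\ge1).$$
Since $V(1)>0$, this forces $1+qh\le e^h$ for every $h>0$. Hence $q\le1$, which is \eqref{eq:product}. The remaining assertions follow from \eqref{eq:product} and \eqref{eq:dilatations}.
\end{proof}

\section{Proof of Theorem \ref{theorem:main1}}
\label{sec:main1}

By the \textit{angle} of $D_\alpha$ at a finite boundary point we mean $\alpha$ if the point is on the edge, and $\pi$ if it is in a face. The first lemma is a form of the modulus estimate behind Theorem \ref{theorem:GV}.

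\begin{lemma}
\label{lemma:holder}
Let $f$ be a quasiconformal mapping of $D_\alpha$ onto $D_\beta$, and let $x\in\partial D_\alpha$ be such that $x$ and $f(x)$ are finite. Let $a$ be the angle of $D_\alpha$ at $x$, let $b$ be the angle of $D_\beta$ at $f(x)$, and put
$$\gamma:=\Bigl(\frac{b}{aK_I(f)}\Bigr)^{1/2}.$$
Then there is a constant $C$ such that $|f(w)-f(x)|\le C|w-x|^\gamma$ for all $w$ near $x$.
\end{lemma}

\begin{proof}
Write $y:=f(x)$. Choose $t_0>0$ so that, within $B(y,t_0)$, the domain $D_\beta$ is a cone with vertex $y$. This cone has solid angle $2b$. Choose $s_0>0$ so that, within $B(x,s_0)$, the domain $D_\alpha$ is a cone with vertex $x$, of solid angle $2a$, and so that $f(B(x,s_0))\subset B(y,t_0)$.

Let $w\ne x$ be close to $x$, and put $t:=|f(w)-y|$. Since $f^{-1}$ is quasisymmetric near $y$, there is a constant $H$, independent of $w$, such that $f^{-1}(\partial B(y,t))\subset B(x,s)$ with $s:=H|w-x|$. We may assume that $s<s_0$ and $t<t_0$.

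Let $\Gamma$ be the family of radial segments in $D_\beta$ joining $\partial B(y,t)$ to $\partial B(y,t_0)$. Every curve in $f^{-1}\Gamma$ lies in $D_\alpha$ and joins $B(x,s)$ to the complement of $B(x,s_0)$. The formula for the modulus in a cone \cite[\S7]{Va71} and Proposition \ref{P:standard}(i) give
$$\frac{2b}{(\log(t_0/t))^2}=M(\Gamma)\le K_I(f)\,M(f^{-1}\Gamma)\le K_I(f)\,\frac{2a}{(\log(s_0/s))^2}.$$
Hence $t\le t_0(s/s_0)^\gamma$, as claimed.
\end{proof}

The next lemma is the rigidity statement mentioned in the introduction.

\begin{lemma}
\label{lemma:rigidity}
Let $f$ be a quasiconformal mapping of $D_\alpha$ onto $D_\beta$, where $\alpha,\beta\in(0,2\pi)$. If $f(E)\ne E$, then
$$\Phi(K_I(f))\ge\beta/\pi\qquad\text{and}\qquad\Phi(K_O(f))\ge\alpha/\pi.$$
\end{lemma}

\begin{proof}
A circle is not homeomorphic to a proper subset of itself, so $f^{-1}(E)$ is not contained in $E$. Thus there is a non-degenerate compact segment $S\subset E\setminus\{\infty\}$ such that the arc $X:=f^{-1}(S)$ lies in a face of $D_\alpha$. Lemma \ref{lemma:holder} applies at every point of $X$ with $a=\pi$ and $b=\beta$, that is, with the exponent
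$$\gamma=\Bigl(\frac{\beta}{\pi K_I(f)}\Bigr)^{1/2}.$$

For $j\ge1$, let $X_j$ be the set of $x\in X$ such that $|f(w)-f(x)|\le j|w-x|^\gamma$ for all $w\in X$ with $|w-x|<1/j$. The sets $X_j$ cover $X$. If $Y\subset X_j$ has diameter less than $1/j$, then $\operatorname{diam}f(Y)\le j(\operatorname{diam}Y)^\gamma$. It follows that $\dim_Hf(X_j)\le\gamma^{-1}\dim_HX_j$ for each $j$. By Corollary \ref{C:dimension},
$$1=\dim_HS\le\gamma^{-1}\dim_HX\le\gamma^{-1}\Psi(K_I(f))^{1/2}.$$
Squaring gives $\beta/\pi\le K_I(f)\Psi(K_I(f))$, which is the first inequality. The second is the first one applied to $f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main1}]
The upper bounds are given by the foldings. For the lower bounds, let $f$ be a quasiconformal mapping of $D_\alpha$ onto $D_\beta$. If $f(E)=E$, then all three follow from Theorem \ref{theorem:edge}. Suppose that $f(E)\ne E$, so that Lemma \ref{lemma:rigidity} applies.

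Under the hypothesis of (i), we have
$$\Phi(\kappa)=\kappa\Psi(\kappa)\le\kappa\alpha/\pi=\beta/\pi\le\Phi(K_I(f)),$$
and so $K_I(f)\ge\kappa$. Under the hypothesis of (ii), we have $\Phi(\kappa)\le\alpha/\pi\le\Phi(K_O(f))$, and so $K_O(f)\ge\kappa$. Under the hypothesis of (iii), we have $\Phi(\kappa^{3/2})\le\beta/\pi\le\Phi(K_I(f))$, and so $K(f)\ge K_I(f)\ge\kappa^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main2}}
\label{sec:main2}

To beat the foldings, we flatten the convex edge and create the non-convex edge in disjoint parts of the domain. The two dilatations then do not multiply. This requires foldings that are conformal near a boundary point, and we obtain them by the familiar device of deforming a linear map slowly over many scales. Let $p$ be the point with Cartesian coordinates $(1,0,0)$. It lies in the face $\{\varphi=0\}$ of every wedge.

\begin{lemma}
\label{lemma:modify}
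Let $0<a\le b<2\pi$, let $F=F_s$ be a folding of $D_a$ onto $D_b$, and let $\epsilon>0$. Then there is a quasiconformal mapping $G$ of $D_a$ onto $D_b$ that is the identity near $p$ and satisfies
$$K_I(G)\le K_I(F)+\epsilon,\qquad K_O(G)\le K_O(F)+\epsilon.$$
\end{lemma}

\begin{proof}
We use Cartesian coordinates, translated so that $p=0$. Near $0$, both wedges coincide with the half-space $\{x_2>0\}$. The formula for $F$ defines a smooth diffeomorphism near $0$ that preserves the plane $\{x_2=0\}$, with
$$F(0)=0\qquad\text{and}\qquad A:=DF(0)=\operatorname{diag}(1,b/a,s).$$

We first make $F$ linear near $0$. Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, put
$$\widetilde F(x):=Ax+\chi(|x|/\delta)\,(F(x)-Ax).$$
Then $\widetilde F=A$ on $B(0,\delta)$, $\widetilde F=F$ outside $B(0,2\delta)$, and $D\widetilde F=A+O(\delta)$ on $B(0,2\delta)$. The map $F^{-1}\circ\widetilde F$, extended by the identity outside $B(0,2\delta)$, has derivative $I+O(\delta)$ and maps $\{x_2=0\}$ into itself. For small $\delta$ it is therefore a diffeomorphism of $\mR^3$ preserving $\{x_2>0\}$. Hence $\widetilde F$ is a diffeomorphism of $D_a$ onto $D_b$. We fix $\delta$ so small that its inner and outer dilatations exceed those of $F$ by at most $\epsilon$.

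Next we deform $A$ to the identity inside $B(0,\delta)$. For $\sigma>0$, define
$$\tau(t):=\min\bigl\{1,\max\{0,1+\sigma\log(t/\delta)\}\bigr\},\qquad L(x):=A^{\tau(|x|)}x,$$
with $\tau(0):=0$. Then $L$ is the identity near $0$ and equals $A$ outside $B(0,\delta)$. The solutions of $L(x)=y$ are the points $x=A^{-\theta}y$ with $\theta=\tau(|A^{-\theta}y|)$. The diagonal entries of $A$ are at least $1$, so $\theta\mapsto\tau(|A^{-\theta}y|)$ is a continuous non-increasing map of $[0,1]$ into itself, and it has exactly one fixed point. Thus $L$ is a homeomorphism of $\mR^3$. It preserves $\{x_2>0\}$ and is locally Lipschitz. Where $0<\tau(|x|)<1$, we have
$$DL(x)=A^{\tau(|x|)}\Bigl(I+\sigma(\log A)\frac{xx^{T}}{|x|^2}\Bigr).$$
For $0\le\theta\le1$ we have $K_I(A^\theta)=K_I(A)^\theta\le K_I(F)$, and likewise $K_O(A^\theta)\le K_O(F)$. So, for small $\sigma$, the inner and outer dilatations of $L$ exceed those of $F$ by at most $\epsilon$.

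The mapping $G$ equal to $L$ on $D_a\cap B(0,\delta)$ and to $\widetilde F$ on the rest of $D_a$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main2}]
Let $F'$ be a folding of $D_\alpha$ onto $D_\pi$, let $F''$ be a folding of $D_\pi$ onto $D_\beta$, and let $\epsilon>0$. Let $G'$ and $G''$ be the corresponding mappings given by Lemma \ref{lemma:modify}. Choose a ball $B$ centered at $p$ so small that $D_\alpha$, $D_\pi$ and $D_\beta$ meet it in the same half-ball $B^+$, and that $G'$ and $G''$ are the identity on $B^+$. Let $T$ be the inversion in $\partial B$ followed by the reflection $z\mapsto-z$. This is an orientation-preserving M\"obius automorphism of $D_\pi$ that interchanges $B^+$ and $D_\pi\setminus\overline B$. Set
$$f:=G''\circ T\circ G',$$
a quasiconformal mapping of $D_\alpha$ onto $D_\beta$.

On $B^+$ we have $f=G''\circ T$. The set $D_\alpha\setminus\overline B$ is mapped by $G'$ onto $D_\pi\setminus\overline B$, and then by $T$ onto $B^+$, so there we have $f=T\circ G'$. As $T$ is conformal,
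\begin{align*}
K_I(f)&\le\max\{K_I(F'),K_I(F'')\}+\epsilon,\\
K_O(f)&\le\max\{K_O(F'),K_O(F'')\}+\epsilon.
\end{align*}
For each of the three dilatations we choose the best foldings $F'$ and $F''$ according to \eqref{eq:folding}, and let $\epsilon\to0$. This gives the three upper bounds.

Now suppose that $\alpha\beta\le\pi^2$, so that $m=\pi/\alpha$. It remains to show that every quasiconformal mapping $f$ of $D_\alpha$ onto $D_\beta$ has $K_I(f)\ge\pi/\alpha$. Assume the contrary, and take a non-degenerate segment $S\subset E\setminus\{\infty\}$ on which $f$ is finite. At every $x\in S$, Lemma \ref{lemma:holder} applies with $a=\alpha$ and $b\ge\pi$, and hence with an exponent $\gamma>1$. So $f|_S$ has derivative zero everywhere and is constant. This contradicts the injectivity of $f$.
\end{proof}

\section{Applications to explicit ranges of angles}
\label{sec:appl}

We finish by deducing the two corollaries. We shall use the values
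$$\Psi(4/3)=(50/49)^2,\qquad\Psi(5/3)=(17/16)^2,\qquad\Psi(7/4)=(130/121)^2,$$
together with the inequalities $8/7<\Psi(7/4)<7/6$.

\begin{proof}[Proof of Corollary \ref{corollary:angles}]
Let $\kappa=\beta/\alpha$. If $\alpha\ge7\pi/6$, then $\kappa<12/7<7/4$. So $\Psi(\kappa)<7/6\le\alpha/\pi$, and Theorem \ref{theorem:main1}(i) applies.

If $\alpha\ge3\pi/2$, then $\kappa<4/3$, and
$$\Phi(\kappa)<\tfrac43\bigl(\tfrac{50}{49}\bigr)^2<\tfrac32\le\alpha/\pi.$$
Moreover $\kappa^{1/2}<7/6$ and $\kappa^{3/2}<5/3$, whence
$$\Phi(\kappa^{3/2})=\kappa\cdot\kappa^{1/2}\,\Psi(\kappa^{3/2})<\kappa\cdot\tfrac76\bigl(\tfrac{17}{16}\bigr)^2<\tfrac32\kappa\le\beta/\pi.$$
Thus parts (ii) and (iii) of Theorem \ref{theorem:main1} apply as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:all}]
The upper bound comes from the folding $F_1$ if $\alpha\ge\pi$, and from Theorem \ref{theorem:main2} if $\alpha<\pi$. It is an equality for $\alpha\le\pi^2/\beta$ by Theorem \ref{theorem:main2}, and for $\alpha\ge\pi\Psi(\beta/\alpha)$ by Theorem \ref{theorem:main1}(i).

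For the lower bound we may therefore assume that $\alpha>\pi^2/\beta$. In this case $m(\alpha,\beta)\le\min\{\beta/\alpha,\beta/\pi\}$. Let $t>1$ be the solution of $\Phi(t)=\beta/\pi$. Theorem \ref{theorem:edge} and Lemma \ref{lemma:rigidity} together give
$$K_I(D_\alpha,D_\beta)\ge\min\{\beta/\alpha,t\}.$$
Since $\Phi(7/4)>2>\beta/\pi$, we have $t<7/4$. Consequently
$$t=\frac{\beta}{\pi\Psi(t)}>\frac67\cdot\frac\beta\pi\ge\frac67\,m(\alpha,\beta),$$
and the lower bound follows.
\end{proof}

\end{document}
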